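# Optimal Neurons and Storage Capacity of Sequence Processing Neural Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the longest sequence of random binary patterns that can be recalled from the asymmetric Hebbian interaction matrix when the neurons may be chosen freely. The optimal storage capacity $\alpha_*$ is the maximum of an explicit function of one variable. We prove that it exceeds $1/3$, and its value is $\alpha_*\approx0.334$, compared with $\alpha_c\approx0.269$ for threshold neurons with the same synapses. Above $\alpha_*$ every local dynamics fails, even with memory, noise and several updates per pattern. Below $\alpha_*$ a deterministic neuron without memory succeeds, and it has the best possible overlap and critical cue. The proof covers all times: the network recalls the whole sequence indefinitely and converges to an attracting microscopic limit-cycle.

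## 1. Introduction

A network of $N$ neurons can store a cycle of $p=\alpha N$ binary patterns through the asymmetric Hebbian rule

$$J_{ij}=\frac1N\sum_{\mu=1}^p\xi_i^{\mu+1}\xi_j^\mu . \tag{1}$$

Düring, Coolen and Sherrington [1] solved the parallel dynamics of Ising neurons with these couplings by path integral methods. They obtained the capacity $\alpha_c\approx0.269$, in line with an earlier approximate theory [2] and equal to that of the layered network of [3]. The transients were solved in [4]. Other studies change the synapses, to store short cycles and other attractors [5,6] or to include many-body interactions [7,8]. In the layered network, additional couplings within the layers give $0.317$ [9]. One can also keep (1) and change the neurons. Non-monotonic neurons improve static recall [10–12], and one family of them has been analysed for the couplings (1) in [13], the closest earlier work.

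In this paper we address two questions which appear to have remained open. The first is how long a sequence the best possible neuron can recall from (1). The second is whether that neuron recalls the *whole* sequence. Path integral theories take $N\to\infty$ at fixed time, so they describe a vanishing fraction of one period. The non-asymptotic theory of the related message passing iterations [14] also stops short of $N$ steps.

We answer both questions rigorously. For a standard Gaussian $z$ let

$$\mathcal E(\gamma)=\mathbb E\,\mathrm{sech}^2(\gamma+\sqrt\gamma\,z),\qquad d=1-(1+\gamma)\mathcal E(\gamma). \tag{2}$$

The optimal capacity turns out to be

$$\alpha_*=\max_{\gamma>0}\alpha(\gamma)\approx0.334,\qquad \alpha(\gamma)=\frac{\sqrt{d^2(\gamma-1)^2+4\gamma d}-d(\gamma-1)}{2\gamma}. \tag{3}$$

Every smaller load is recalled, for all times, with transfer functions proportional to $\tanh h-\kappa h$.

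Our upper bound adapts the reduction to a Gaussian channel used to prove the optimality of message passing in estimation problems [15–17]. Subtracting a linear term is familiar from orthogonal message passing [18], where the response is cancelled completely; here the optimum cancels only part of it. Section 3 is an analogue for (1) of the Gaussian mean field theory of [19], and uses the form of Stein's method developed in [20,21].

## 2. Definitions

The $\xi_i^\mu=\pm1$ are independent and unbiased, with labels taken modulo $p=\lfloor\alpha N\rfloor$. We write $J=\Xi^TS\Xi$, where $\Xi_{\mu i}=\xi_i^\mu/\sqrt N$ and $S$ is the cyclic shift. Site averages are denoted by $[a]=N^{-1}\sum_ia_i$, and we put $\langle a,b\rangle=[a_ib_i]$ and $|a|^2=\langle a,a\rangle$. In these notations a diagonal matrix is identified with its diagonal. The operator norm is $\|\cdot\|$. The constants $C$ and $\lambda<1$ may change from line to line.

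The network receives a cue $s_i=\xi^0_i\chi_i$, where the $\chi_i=\pm1$ are independent with mean $m_0>0$. A *local dynamics* produces signals $x^a$ and fields $h^a$ according to

$$x_i^a=f_a(h_i^1,\dots,h_i^{a-1};s_i,\omega_i),\qquad h^a=Jx^a,\qquad a=1,2,\dots \tag{4}$$

The $\omega_i$ are independent Gaussian noise variables, finitely many per step. The functions $f_a$ do not depend on $N$ and are *smooth*, meaning that their first and second derivatives are bounded. Section 4 extends the class to threshold neurons. Any of the signals may serve as the estimate of a given pattern. Thus (4) allows for memory, self-couplings, heterogeneous neurons and any fixed number of updates per pattern. The simplest case is

$$h(t+1)=Jx(t),\qquad x_i(t)=f_t(h_i(t))\quad(t\ge1), \tag{5}$$

with $x(0)$ a multiple of the cue.

We say that an event holds *firmly* if it fails with probability at most $e^{-cN}$, for some $c>0$ and all large $N$. For example, $\|\Xi\|\le C$ holds firmly. We write $a\simeq b$ if $|a-b|\le\epsilon$ holds firmly for each $\epsilon>0$. By cyclic symmetry and a union bound, a firm statement about one position in the sequence holds firmly for all $p$ positions at once.

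If an event is not firm, its complement has probability $e^{-o(N)}$ along a subsequence. We call events of such probability *substantial*. A substantial event remains so when intersected with a firm one. It also remains so when we fix the most likely value, on that event, of a variable with $e^{o(N)}$ possible values.

## 3. Dynamic Mean Field Theory

Choose a *window* consisting of a bounded number of consecutive patterns. Let $K$ be the matrix obtained from (1) by deleting all terms which contain a window pattern. We will hold $K$ fixed and treat the window patterns as noise. This requires two properties of $K$.

The first property concerns traces. Consider a product of $a\ge1$ factors $K$ followed by $b\ge0$ factors $K^T$, separated by diagonal matrices with bounded entries. Uniformly in these diagonal matrices,

$$\begin{aligned}&\frac1N{\rm Tr}\,\big(DKA_1K\cdots A_{a-1}K\,D'\,K^TA'_{b-1}\cdots A_1'K^T\big)\\&\qquad\simeq\delta_{ab}\,\alpha[D][D']\prod_{j<a}\big([A_j][A_j']+\alpha[A_jA_j']\big).\end{aligned} \tag{6}$$

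Since $J-K$ has bounded rank and norm, it suffices to prove (6) for $J$.

We first compute the mean, for fixed diagonal matrices. The trace is a sum over closed walks of $L=a+b$ steps, with weight $N^{-L-1}$. Each step carries two pattern components. Their labels differ by $-1$ for $J$ and by $+1$ for $J^T$. A term survives averaging only if its $2L$ components coincide in pairs.

Given a pairing, form a bipartite graph with one edge per pair. Its vertices are the classes of identified sites and the classes of steps linked by pairs. The graph is connected and each vertex carries one free index. Hence only trees contribute, and further coincidences of indices are of lower order. In a tree the label shifts within each class of steps must sum to zero. This forces $a=b$, and the only sites which can be identified are those of $A_j$ and $A_j'$, for the same $j$. Each set $I$ of such identifications gives one tree, with $1+\#I$ free pattern labels. Summing over $I$ gives the right-hand side of (6).

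For uniformity we use [22, Theorem 1]. It applies to polynomials of degree $n$ in $\Xi$, $\Xi^T$ and deterministic matrices of bounded norm, padded with zeros to a common square size. The trace of such a polynomial deviates from its mean by more than $u$ with probability at most $C\exp(-c\min\{u^2,Nu^{2/n}\})$. For $u=\epsilon N$ this is superexponentially small. A net for the diagonal matrices has only $e^{O(N)}$ points, so (6) follows. By choosing the signs in $D$, we see that the diagonal entries of the remaining product are asymptotically equal, on average over sites.

The second property concerns norms. Let $U^2(1+\alpha)<1$, and fix a bound for the entries of diagonal matrices $D_j$. There are $k$ and $\delta>0$, independent of the window, such that firmly

$$\|D_kK\cdots D_1K\|\le\tfrac12\qquad\text{whenever all }|D_j-U|\le\delta. \tag{7}$$

To prove this, let $\hat\Xi$ and $\hat J$ be built from standard Gaussian patterns. We use three known results.

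* If deterministic matrices converge in the traces and norms of all polynomials, they do so jointly with an independent GOE matrix, whose limit is free from them [23]. Viewing $\hat\Xi$ as a block of a GOE matrix, we find that $S\hat\Xi\hat\Xi^T$ converges in this sense to an $R$-diagonal element $e$, with $\|e\|_2^2=1+\alpha$.
* An $R$-diagonal element obeys $\|e^k\|\le(k+1)\|e\|\,\|e\|_2^{k-1}$ [24].
* A function $\Phi$ of standard Gaussian variables obeys $\|\Phi-\mathbb E\Phi\|_{L^{2r}}\le C\sqrt r\,\|\nabla\Phi\|_{L^{2r}}$ [25].

The third result shows that $\|\hat J^k\|$ and $a^T\hat J^kb$, for Euclidean unit vectors $a,b$, lie within $C_k\sqrt{r/N}$ of their means in $L^{2r}$, for $r\le N$. The first two then give $\limsup\mathbb E\|\hat J^k\|\le Ck(1+\alpha)^{k/2}$. Rotation invariance gives $\mathbb E\,a^T\hat J^kb=(a\cdot b)N^{-1}\mathbb E\,{\rm Tr}\hat J^k\to0$.

All moments of a symmetric sign are non-negative and at most the Gaussian ones. Hence $\mathbb E\,{\rm Tr}(K^kK^{kT})^r$ and $\mathbb E(a^TK^kb)^{2r}$ are bounded by their counterparts for $\hat J$, with the entries of $a,b$ replaced by their moduli. Markov's inequality with $r$ a small multiple of $N$ now gives, firmly,

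$$\|K^k\|\le Ck(1+\alpha)^{k/2},\qquad |a^TK^kb|\le\epsilon .$$

The second bound has a rate independent of $a,b$, so it extends to a net of sparse vectors. For small $\delta$, all submatrices of $K^k$ with at most $\delta N$ rows and columns therefore have small norm.

Now write $D_j$ as the sum of $U$, a part with entries at most $\sqrt\delta$, and a part supported on at most $\delta N$ sites. Expand the product in (7). Terms containing the second part, or at least two sparse parts, become small as $\delta\to0$ at fixed $k$. The other terms total at most $Ck^3(|U|\sqrt{1+\alpha})^{k-1}$. This proves (7).

We call a sequence of matrices $K$ *regular* if $\|K\|\le C$, the errors in (6) tend to zero, and (7) holds. A statement which is firm conditionally on every regular sequence is firm. Otherwise we could let the accuracy in (6) improve slowly with $N$ and select realisations of $K$ for which its failure is substantial.

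Fix a regular sequence. Let the $\eta_i$ be independent and identically distributed noise vectors, whose coordinates are independent and either Gaussian or $\pm1$. Consider the vector-valued iteration

$$u_i(t)=\phi_{t,i}(g_i(t),\eta_i),\qquad g(t+1)=Ku(t),\qquad g(0)=0. \tag{8}$$

The $\phi_{t,i}$ are uniformly smooth, with binary arguments ranging over $[-1,1]$, and $[\phi_{t,i}(0,0)^2]$ is bounded. We may take $\eta$ to be Gaussian. Indeed, a binary variable is a step function of a Gaussian one, and smoothing the step changes $\eta$, and hence all iterates, by an arbitrarily small amount in $|\cdot|$.

The iterates are Lipschitz in $\eta$, uniformly in $N$. By Gaussian concentration, their norms and the site averages of Lipschitz functions of them are $\simeq$ their means. Each entry is sub-Gaussian about its mean.

Let a prime denote evaluation at a copy of $\eta$ with correlation $\sigma$ to the original. We use the Gaussian identity

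$${\rm Cov}(\Phi_1,\Phi_2)=\int_0^1 d\sigma\;\mathbb E\,\nabla\Phi_1\cdot(\nabla\Phi_2)'. \tag{9}$$

With the site-diagonal matrices $A_t=\partial_g\phi_t$ and $B_t=\partial_\eta\phi_t$, the chain rule gives

$$\nabla g(t+1)=\sum_{j\le t}KA_tK\cdots A_{j+1}KB_j .$$

We apply (6) to each component. The case $b=0$ shows that $\partial g_i/\partial\eta_i$ is negligible on average over $i$. The other cases show that $\nabla g_i(t)(\nabla g_i(t))'^{\,T}$ is, on average over $i$, close to a single matrix $\Gamma(t)$, where

$$\Gamma(t+1)=\alpha\big[B_tB_t'^T+A_t\Gamma(t)A_t'^T\big]+[A_t]\,\Gamma(t)\,[A_t']^T. \tag{10}$$

These site averages concentrate, uniformly in $\sigma$, so $\Gamma(t)$ may be taken deterministic. By (9), the matrix $\Sigma(t)=\int d\sigma\,\Gamma(t)$ approximates ${\rm Cov}\,g_i(t)$.

Next apply (9) to $Z_i(k,l)=\mathbb E\exp\{{\rm i}k\cdot(g_i-\mathbb Eg_i)+{\rm i}l\cdot\eta_i\}$. We obtain $\nabla_kZ_i=-\Sigma kZ_i+o(1)$, on average over $i$ and locally uniformly in $(k,l)$. Hence $g_i-\mathbb Eg_i$ is asymptotically Gaussian and independent of $\eta_i$. Finally, (9) identifies the $\sigma$-integral of the first term in (10) as $\alpha[{\rm Cov}\,u_i(t)]+o(1)$.

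We have thus arrived at closed equations. Let $G\sim\mathcal N(0,\Sigma(t))$ be independent of $\eta$, and evaluate $\phi_{t,i}$ at $(\bar g_i(t)+G,\eta)$. Up to $o(1)$, the mean $\bar g$ and covariance $\Sigma$ of the fields obey

$$\begin{aligned}\bar g(t+1)&=K\,\mathbb E\phi_t,\\ \Sigma(t+1)&=\alpha[{\rm Cov}\,\phi_{t,i}]+[\mathbb E\partial_g\phi_{t,i}]\,\Sigma(t)\,[\mathbb E\partial_g\phi_{t,i}]^T .\end{aligned} \tag{11}$$

Site averages of uniformly Lipschitz functions of $(g_i(t),\eta_i)$, and of products of two such functions of bounded norm, are $\simeq$ their values in this Gaussian description. The sub-Gaussian tails supply the uniform integrability needed here.

## 4. The Effective Single-Neuron Problem

We apply (11) to the dynamics (4), up to a fixed step $n$. We also allow $f_a$ to depend on $\xi_i^0,\dots,\xi_i^k$ and on private signs, which will let us compare orbits started at different positions. By truncation we may assume that the $f_a$ are bounded. Take the window $\{0,\dots,R\}$ with $R>k+n$, so that

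$$J=K+\sum_{\mu=-1}^R\xi^{\mu+1}\langle\xi^\mu,\cdot\rangle .$$

Multiply all patterns outside the window by independent unbiased signs $\tau_i$, one per site. This does not change their law, and we include $\tau_i$ in the noise. If we replace the overlaps by constants, the variables $u_i=\tau_i(x_i^1,\dots,x_i^n)$ obey an iteration of the form (8), in which earlier components are recomputed at every step.

The means in (11) vanish by symmetry in $\tau$. In particular the overlaps with pattern $-1$ vanish. Those with pattern $R$ vanish because no signal depends on it. We choose the other constants successively as the limits of the overlaps. Lipschitz continuity then shows that the auxiliary and true signals are $\simeq$.

The result is a single-neuron problem, with signals $X^a=f_a(H^1,\dots,H^{a-1};s,\omega)$ and

$$\begin{aligned}H^a&=\sum_{\mu\ge1}M^a_\mu\xi^\mu+G^a,\qquad M^a_{\mu+1}=\mathbb E\,\xi^\mu X^a,\\ \mathbb E\,G^aG^b&=\alpha\,\mathbb E\,X^aX^b+\mathbb E\,(PX^a)(PX^b).\end{aligned} \tag{12}$$

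The $G^a$ are centred Gaussian variables, independent of $(\xi,s,\omega)$, and $P$ is the orthogonal projection on their span. We have used Gaussian integration by parts in the form $PX^a=\sum_b(\mathbb E\,\partial_bf_a)G^b$.

For (5) with odd transfer functions, the field at time $t$ is $m_t\xi^t+\sqrt{v_t}\,z$, where

$$m_{t+1}=\mathbb Ef_t,\qquad v_{t+1}=\alpha\,\mathbb Ef_t^2+v_t(\mathbb Ef_t')^2, \tag{13}$$

with all functions evaluated at $m_t+\sqrt{v_t}z$. For threshold neurons this is the recursion of [4], whose fixed points give the value $0.269$ of [1].

We also count as a local dynamics any process whose signals can be firmly approximated in $|\cdot|$, to any accuracy, by smooth ones. The bounds of the next section pass to such limits. This includes the Ising neurons of [1] at every temperature. Their limiting fields have a Gaussian component of positive variance, so few sites lie near a threshold, and the thresholds can be smoothed one at a time, starting from the last.

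## 5. Derivation of the Optimal Transfer Function

Consider first a single field with signal-to-noise ratio $\gamma$, scaled as $Y=\gamma\xi+\sqrt\gamma z$. Then $\mathbb E(\xi|Y)=\tanh Y$, and $\mathcal E(\gamma)$ is the least mean square error in estimating $\xi$. It is strictly smaller than the error $1/(1+\gamma)$ of the best linear estimate.

By (12), a signal $\varphi(Y)$ produces noise of variance $Q(\varphi,\varphi)$, where

$$Q(\varphi,\psi)=\alpha\,\mathbb E\varphi\psi+(\mathbb Ez\varphi)(\mathbb Ez\psi).$$

Define

$$f_\gamma(h)=\frac{\tanh h-\kappa h}{\alpha(1-\kappa\gamma)},\qquad\kappa=\frac{\mathcal E(\gamma)}{1+\alpha}. \tag{14}$$

Its response is $U=\mathbb Ef_\gamma'=\kappa/(1-\kappa\gamma)$. We have $\mathbb Ezf_\gamma=\sqrt\gamma\,U$ and $\sqrt\gamma\,\mathbb E(z|Y)=Y-\gamma\tanh Y$. Thus for every square-integrable $\varphi$,

$$Q(f_\gamma,\varphi)=\mathbb E\,\varphi\,\{\alpha f_\gamma+U(Y-\gamma\tanh Y)\}=\mathbb E\,\varphi\tanh Y=\mathbb E\,\xi\varphi .$$

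The Cauchy–Schwarz inequality gives

$$(\mathbb E\xi\varphi)^2\le\Psi(\gamma)\,Q(\varphi,\varphi),\qquad\Psi(\gamma)=Q(f_\gamma,f_\gamma)=\mathbb E\xi f_\gamma=\frac1\alpha\Big(1-\frac{\mathcal E}{1-\kappa\gamma}\Big). \tag{15}$$

We therefore put

$$\gamma_1=m_0^2/\alpha,\qquad\gamma_{t+1}=\Psi(\gamma_t). \tag{16}$$

The *optimal network* is (5) with $x(0)=m_0s/\alpha$ and $f_t=f_{\gamma_t}$. It has $m_t=v_t=\gamma_t$ for $t\ge1$.

It remains to show that memory and repeated updates cannot help. We claim that, for every local dynamics,

$${\rm Cov}(G)\succeq\sum_{\mu\ge1}M_\mu M_\mu^T/\gamma_\mu, \tag{17}$$

where $M_\mu$ is the vector with components $M^a_\mu$. Suppose that (17) holds for the first $a$ fields, which is trivial for $a=0$. We can then realise these fields as

$$H^b=\sum_{\mu\ge1}M^b_\mu Y_\mu/\gamma_\mu+\tilde G^b,\qquad Y_\mu=\gamma_\mu\xi^\mu+\sqrt{\gamma_\mu}\,z_\mu,$$

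with independent standard Gaussians $z_\mu$ and an independent Gaussian vector $\tilde G$.

Any linear combination $X$ of $X^1,\dots,X^{a+1}$ is a function of the independent variables $s,Y_1,Y_2,\dots,\tilde G,\omega$. Put $X_0=\mathbb E(X|s)-\mathbb EX$ and $X_\mu=\mathbb E(X|Y_\mu)-\mathbb EX$. These variables are orthogonal, and $\mathbb E\xi^\mu X=\mathbb E\xi^\mu X_\mu$. Since $z_\mu-Pz_\mu$ is independent of $X$, we also have $\mathbb Ez_\mu PX=\mathbb Ez_\mu X=\mathbb Ez_\mu X_\mu$. Bessel's inequality and (15) now give

$$\alpha\,\mathbb EX^2+\mathbb E(PX)^2\ \ge\ \alpha\,\mathbb EX_0^2+\sum_{\mu\ge1}Q(X_\mu,X_\mu)\ \ge\ \sum_{\mu\ge0}\frac{(\mathbb E\xi^\mu X)^2}{\gamma_{\mu+1}},$$

where for $\mu=0$ we used $(\mathbb E\xi^0X_0)^2\le m_0^2\,\mathbb EX_0^2$. By (12), this is (17) for $a+1$ fields.

The same representation shows that $\mathbb E\xi^tX=\mathbb EX\tanh Y_t$ for every signal. We have $\mathbb E\tanh^2Y_t=1-\mathcal E(\gamma_t)$ and $\mathbb E|\tanh Y_t|=\mathbb E\,\xi^t\,{\rm sgn}\,Y_t$, which yields our first result.

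*For every local dynamics, every signal $x$, every $t\ge1$ and every $\epsilon>0$, firmly*

$$\begin{aligned}\langle\xi^t,x\rangle^2&\le\{1-\mathcal E(\gamma_t)\}\,|x|^2+\epsilon,\\ \langle\xi^t,x\rangle&\le{\rm erf}\sqrt{\gamma_t/2}+\epsilon\qquad\text{if all }|x_i|\le1 .\end{aligned} \tag{18}$$

## 6. The Stationary State

We now go beyond fixed times. Let $f$ be any odd function with bounded derivatives of orders one to four. Let $(m,v)$ be a fixed point of (13) with $v>0$, and put $U=\mathbb Ef'$. We assume that the Jacobian $\mathcal J$ of (13) at this point has spectral radius below one, and that

$$\Lambda=U^2+\alpha\,\mathbb Ef'^2<1. \tag{19}$$

In particular $U^2(1+\alpha)<1$, so (7) applies. We will show that an iterate of $F(x)=f(Jx)$ contracts in all directions near the recall state. The diagonal matrices $D_t$ below have entries bounded by $3\sup|f'|$.

We begin with a network which is driven by the window patterns:

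$$g(t)=Kx(t-1),\qquad x(t)=f(m\xi^t+g(t)),\qquad A_t={\rm diag}\,f'(m\xi^t+g(t)). \tag{20}$$

Here $x(0)$ is either a fixed vector of bounded norm or the *stationary start* $m\xi^0+\sqrt{v/\alpha-m^2}\,\zeta$, where $\zeta$ consists of independent unbiased signs. In the second case $\bar g=0$ and the variance is $v$ at every step. At fixed times the driven orbit is then $\simeq$ the orbit of $F$ with the same start.

Perturbations will obey equations of the form

$$w(t)=Ky(t-1),\qquad y(t)=D_t\{w(t)+\vartheta(t)\},\qquad\vartheta(t)=\sum_\mu\theta_\mu(t)\xi^\mu, \tag{21}$$

where $y(0)$ is fixed and the sum runs over the window. Let $\Omega$ be a substantial event on which the $\theta_\mu(t)$ are bounded and $|D_t-A_t|=o(1)$. Otherwise $D_t$ and $\theta$ may depend on the patterns in any way. By shrinking $\Omega$ we make $\theta$ constant up to $o(1)$.

We claim that, along a subsequence and on a smaller substantial event, the pair $(x,y)$ is described by (11) for any fixed number of steps. Writing $(G,W)$ for the Gaussian parts of $(g,w)$, the site function for $y$ is

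$$f'(m\xi^t+\bar g_i+G)\,(\bar w_i+W+\vartheta), \tag{22}$$

except on a deterministic set $I_t$ of $o(N)$ sites. On that set it is a bounded constant times $\bar w_i$.

We prove this by induction on $t$. By the subsequence splitting lemma [26], a sequence bounded in $L^1$ has a subsequence which is uniformly integrable outside sets of vanishing measure. Apply it to the squares of the entries of $\bar w(t)$ to obtain $I_t$. Round the entries of $D_t$ on $I_t$ to a precision which tends slowly to zero. There are $e^{o(N)}$ possible outcomes, and we fix one by shrinking $\Omega$.

Next replace the last factor of (22) by its image under $u\mapsto M\tanh(u/M)$. This truncated system is smooth, so (11) applies to it. The induction hypothesis is that its fields, means and covariances at time $t$ approach the true fields and the claimed parameters, as $N\to\infty$ and then $M\to\infty$. It follows that $w(t)-\bar w(t)$ has uniformly integrable squares, and so has negligible weight on $I_t$. Outside $I_t$, the vector $w(t)+\vartheta(t)$ also has uniformly integrable squares. There, replacing $D_t$ by $A_t$ and truncating have a vanishing effect, both on $y(t)$ and on the Gaussian averages. This completes the induction.

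We first use the claim for $y(t)=D_tK_ty(t-1)$, where

$$K_t=K+\xi^t\langle\xi^{t-1},\cdot\rangle$$

contains no future window pattern. Only $\theta_t(t)=\langle\xi^{t-1},y(t-1)\rangle$ is then present. At time $t$ put

$$\Delta_t=|\bar g(t)|+|\mathbb EG^2-v|,\qquad\pi_t=(\theta_t(t),\,2\mathbb EGW),\qquad V_t=\mathbb EW^2 .$$

We insert (22) into (11), using

$$\mathbb E\psi(G)W=(\mathbb EGW)\,\mathbb E\psi',\qquad\mathbb E\psi(G)W^2=V_t\,\mathbb E\psi+(\mathbb EGW)^2\,\mathbb E\psi''.$$

Up to $o(1)$ this gives

$$\begin{aligned}\bar w(t+1)&=K\bar D_t\bar w(t)+O(\Delta_t|\pi_t|),\qquad|\bar D_t-U|=O(\Delta_t),\\ \pi_{t+1}&=\mathcal J\pi_t+O(\Delta_t|\pi_t|+|\bar w(t)|),\\ \sqrt{V_{t+1}}&\le\sqrt{(\Lambda+C\Delta_t)V_t}+O(|\pi_t|+|\bar w(t)|).\end{aligned} \tag{23}$$

The diagonal matrix $\bar D_t$ contains the mean slopes, and the fixed constants on $I_t$. In the first line we used that $f''(m\xi+G)$ and $\xi f'(m\xi+G)$ have zero mean. For the second line, put $\Delta_t=0$, $\bar w=0$ and $\pi_t=(\theta,2c)$. With all functions evaluated at $m+\sqrt vz$, the next values of $\theta$ and $c$ are

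$$U\theta+c\,\mathbb Ef''\qquad\text{and}\qquad\alpha\{\theta\,\mathbb Eff'+c\,\mathbb E(ff')'\}+U^2c+vU\{\theta\,\mathbb Ef''+c\,\mathbb Ef'''\}.$$

This is the linearisation of (13).

Call $x(0)$ *good* if $|x(0)|\le C_0$ and $\Delta_t\le C_0\Lambda^{t/2}$ for $t\le L$. Without the terms in $\Delta_t|\pi_t|$, the system (23) is triangular, and it decays exponentially by (7) and our assumptions. The $\Delta_t$ are summable, so Gronwall's inequality preserves this decay. For a good state and $|y(0)|=1$ we obtain $|y(L)|\le C\lambda^L+o(1)$, with $C,\lambda$ independent of $L$. Fix $L$ such that $C\lambda^L<1/2$.

It follows that there are $\delta_1,c>0$ such that, for every good state and every fixed $y(0)$,

$${\rm Prob}\Big(|y(L)|\le\tfrac12|y(0)|\ \text{ whenever all }|D_t-A_t|\le\delta_1\Big)\ge1-e^{-cN}. \tag{24}$$

This holds for large $N$ and every $K$ which obeys $\|K\|\le C$, (7), and (6) to a sufficient fixed accuracy. Otherwise a sequence of counterexamples would provide a regular sequence and a substantial event $\Omega$, contradicting the bound just obtained. In particular the constants do not depend on the window.

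We next check that the states $x(t_0)$ reached from the stationary start are firmly good, with $C_0$ independent of $t_0$ and $L$. Take two copies of (20) which share their noise up to time $t_0$ and receive independent patterns afterwards. By (11), the covariance $q_j$ of their fields $g(t_0+j)$ obeys $q_1=v$ and

$$q_{j+1}=\alpha\,\mathbb Ef(m\xi+G)f(m\xi'+G')+U^2q_j .$$

The right-hand side vanishes at $q_j=0$, and its derivative in $q_j$ has modulus at most $\Lambda$. Hence $|q_j|\le v\Lambda^{j-1}$. Given the past, the expected inner product of the two fields is $|\bar g|^2$, and the expected squared norm of either is $|\bar g|^2+\mathbb EG^2$, up to $o(1)$. All these quantities are bounded, so Markov's inequality transfers firm statements to the conditional expectations. Thus $\Delta_j\simeq\sqrt{q_j}+q_j$, as required.

To pass from one direction to all directions we use many blocks of length $L$. Let $B\ge2$ bound $\|D_tK_t\|$. Choose $\varrho>0$ and then $n$ such that

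$$B^{L\varrho}2^{\varrho-1}\le2/3,\qquad c\varrho n\ge3,\qquad(2/3)^n\le1/8 .$$

Fix an initial vector and deterministic diagonal matrices $E_t$ with $|E_t|\le\delta_1$, and take $D_t=A_t+E_t$. At the start of each block, both $x$ and $y$ are independent of the patterns in that block. By (24), the probability that more than $\varrho n$ of $n$ consecutive blocks start from good states and fail to halve $|y|$ is at most $2^ne^{-3N}$. If all starts are good and there are at most $\varrho n$ failures, the norm shrinks by a factor of at least 8.

The unit sphere has a $\frac12$-net of at most $5^N$ points. Round the entries of $E_t$ towards zero, on a grid fine enough to change the whole product by at most $1/4$. If all $|E_t|\le\delta_2$, with $\delta_2\le\delta_1$ small, the rounded families are sparse and number at most $2^N$. Since $10<e^3$, a union bound shows that the product over $n$ blocks firmly has norm at most $2/8+1/4=1/2$. Consequently, for any fixed $t'<t$, firmly

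$$\|D_tK_t\cdots D_{t'+1}K_{t'+1}\|\le C\lambda^{t-t'}\qquad\text{whenever all }|D_j-A_j|\le\delta_2 . \tag{25}$$

The constants $C,\lambda,\delta_2$ do not depend on $t,t'$ or the window.

We now restore the remaining terms of $J$. Let $y(t)=D_tJy(t-1)$ for $k<t\le k+\ell$, with $|y(k)|=1$. We have $\sum_\mu\langle\xi^\mu,y(t)\rangle^2\le C|y(t)|^2$. For $R$ large, depending only on $\ell$, there are therefore labels $\mu_-\in[-R,-1]$ and $\mu_+\in(k+\ell,k+\ell+R]$ whose overlaps with all the $y(t)$ are very small. We take them so small that deleting the terms $\mu_\pm$ from (1) changes $y(k+\ell)$ by at most $1/4$. The possible windows $(\mu_-,\mu_+]$ are finite in number, so our firm statements hold for all of them.

After the deletion,

$$y(t)=D_t\Big\{K_ty(t-1)+\sum_{\mu\ne t}\theta_\mu(t)\xi^\mu\Big\},\qquad\theta_\mu(t)=\langle\xi^{\mu-1},y(t-1)\rangle,$$

where $\mu_-+1<\mu\le\mu_+$. Write $y=y^0+y^1$, where $y^0$ solves the equation without the sum and $y^1(k)=0$. By (25), $|y^0(t)|\le C\lambda^{t-k}$.

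If $D_t=A_t$, then (22) applies to $y^1$ with $\bar g=\bar w=0$. It gives, uniformly over bounded inputs $\theta$,

$$\langle\xi^\mu,y^1(t)\rangle\simeq U\theta_\mu(t)\qquad(\mu\ne t).$$

It also shows that the vectors multiplied by $A_t$ are asymptotically distributed, with second moments, as a Gaussian plus a bounded variable. The variance and the bound depend only on $\ell$ and $R$. Replacing $A_t$ by $D_t$, with $|D_t-A_t|\le\delta$, therefore changes $y^1$ by an amount which vanishes with $\delta$, uniformly in $k$.

Up to an error of this kind, the Euclidean norm $\Theta_t$ of $(\theta_\mu(t))_{\mu\ne t}$ obeys

$$\Theta_{t+1}\le|U|\,\Theta_t+C\lambda^{t-k}.$$

Hence it decays exponentially, and by (25) so does $|y(t)|$, with constants independent of $k,\ell$ and $R$. We choose $\ell$, then $R$, then $\delta$. For each fixed $k$ we obtain, firmly,

$$\|D_{k+\ell}J\cdots D_{k+1}J\|\le\tfrac12\qquad\text{whenever all }|D_t-A_t|\le\delta. \tag{26}$$

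After halving $\delta$ we may take the $A_t$ to be the slopes along the true orbit of $F$.

Let $r^a(t)$ be the orbit of $F$ from a stationary start at position $a$, with the auxiliary signs indexed modulo $p$. The difference of two orbits is propagated by matrices $D_tJ$, where $D_t$ contains difference quotients of $f$. Thus (26) shows that $F^\ell$ halves distances in a ball of radius $\delta'$ about $r^a(a+k)$. The radius $\delta'$ does not depend on $k$.

It remains to join these balls around the cycle. For two orbits which recall the same pattern, (12) gives

$$\mathbb E(G-G')^2\big|_{t+1}=\alpha\,\mathbb E(X-X')^2+\mathbb E(PX-PX')^2 .$$

If both have parameters $(m,v)$, the right-hand side is at most $\Lambda\,\mathbb E(G-G')^2|_t$. This follows from the Hermite expansion of $f$ and the inequality $1-\sigma^j\le j(1-\sigma)$ for $|\sigma|\le1$. If the parameters and transfer function of one orbit only tend to $(m,v)$ and $f$, there is an additional term which vanishes as $t\to\infty$. In either case the two orbits approach each other.

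Given a small $\epsilon$, take $k$ large, and let $\mathcal B_t$ be the closed ball of radius $\epsilon$ about $b(t)=r^{t-k}(t)$. Firmly and for all $t$, we have $|F^j(b(t))-b(t+j)|\le\epsilon/4$ for $j\le\ell$. So $F^\ell$ maps $\mathcal B_t$ into $\mathcal B_{t+\ell}$ with a margin of $\epsilon/4$, and halves distances.

Since $\mathcal B_{t+p}=\mathcal B_t$, the map $F^{\ell p}$ has a fixed point $x^*(t)\in\mathcal B_t$. It is unique even in the ball of radius $\delta'$ about $b(t)$. The point $F(x^*(t))$ is also fixed by $F^{\ell p}$ and lies within $C\epsilon$ of $b(t+1)$. It therefore equals $x^*(t+1)$, and we have an orbit of period $p$.

An orbit of (5) whose parameters tend to $(m,v)$ firmly lies in $\mathcal B_t$ at some large fixed time. If $\sup|f_t'-f'|\to0$, the margin absorbs the difference between $f_t$ and $f$ from then on. The orbit thus stays within $C\epsilon$ of $b(t)$ for ever, and converges to $x^*$. The fields $Jb(t)$ have the statistics (12) at all $p$ positions. This gives our second result.

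*Let $f$ and $(m,v)$ satisfy the assumptions of this section. Let the $f_t$ be smooth and odd, with $\sup|f_t'-f'|\to0$ and $(m_t,v_t)\to(m,v)$. Then, firmly, the orbit (5) converges to an exponentially attracting orbit of $F$ of period $p$. For every Lipschitz function $\psi$,*

$$\sup_{t\ge1}\Big|\,[\psi(\xi_i^th_i(t))]-\mathbb E\psi(m_t+\sqrt{v_t}\,z)\Big|\simeq0 . \tag{27}$$

The limiting laws have uniformly bounded densities, so (27) also holds for $\psi={\rm sgn}$.

## 7. Phase Diagram and Storage Capacity

We must now find the fixed points of $\Psi$ and verify the assumptions of Section 6 for $f_\gamma$. From (15),

$$\alpha(1+\alpha-\gamma\mathcal E)(\Psi-\gamma)=d\,(1+\alpha-\alpha\gamma)-\alpha^2\gamma,$$

with $d>0$ as in (2). Thus $\Psi(\gamma)-\gamma$ has the sign of $\alpha(\gamma)-\alpha$, where $\alpha(\gamma)$ is given by (3). All fixed points lie below $1/\alpha$. In that range the condition $\Psi(\gamma)>\gamma$ can also be written as

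$$\frac1{\mathcal E(\gamma)}>\frac1{1-\alpha\gamma}+\frac\gamma{1+\alpha}. \tag{28}$$

The function $\alpha(\gamma)$ vanishes at both ends of $(0,\infty)$, since $d=O(\gamma^2)$ and $\alpha(\gamma)<1/\gamma$. Its maximum $\alpha_*$ is therefore attained.

A shift of the Gaussian variable in (2), followed by a Fourier transformation, gives

$$\mathcal E(\gamma)=\frac{e^{-\gamma/2}}{\sqrt{2\pi\gamma}}\int dx\;{\rm sech}(x)\,e^{-x^2/2\gamma}=\int_0^\infty dk\;{\rm sech}(\pi k/2)\,e^{-\gamma(1+k^2)/2}. \tag{29}$$

The first integrand has a positive Fourier transform. By Poisson summation, the trapezoidal rule therefore overestimates its integral. For $\gamma=3/2$ its values at $x=\frac12,1,\dots,4$, rounded up, are

$$0.81592,\ \ 0.46436,\ \ 0.20081,\ \ 0.07007,\ \ 0.02031,\ \ 0.00495,\ \ 0.00102,\ \ 0.00018,$$

and the later values sum to less than $0.00004$. The integral is thus below $2.0777$, and $\mathcal E(3/2)<0.3197<8/25$. At $\alpha=1/3$ and $\gamma=3/2$ the right-hand side of (28) equals $25/8$. This proves that $\alpha_*>1/3$.

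Next we count the fixed points. Let $\bar\gamma=(1+\alpha)/\alpha$. The reciprocal of the right-hand side of (28) is

$$\mathcal R(\gamma)=\frac{a_1}{1+\gamma}-\frac{a_2}{\bar\gamma-\gamma},\qquad a_1=\frac{(1+\alpha)^2}{1+2\alpha},\qquad a_2=\frac{\alpha(1+\alpha)}{1+2\alpha}.$$

By (29), on $[0,\bar\gamma)$ we have $\mathcal E-\mathcal R=\int du\,e^{-\gamma u}n(u)$, where

$$n(u)=\begin{cases}a_2e^{\bar\gamma u},&u<0,\\-a_1e^{-u},&0<u<\frac12,\\k^{-1}{\rm sech}(\pi k/2)-a_1e^{-u},&u=\frac12(1+k^2),\ k>0.\end{cases}$$

The logarithmic derivative of $e^{k^2/2}k^{-1}{\rm sech}(\pi k/2)$, divided by $k$, is increasing. Hence $n$ changes sign at most twice for $u>\frac12$, and at most four times in all. Multiplying the transform by $e^{\gamma u_0}$ and differentiating removes a sign change at $u_0$, and by Rolle's theorem loses at most one zero. So $\mathcal E-\mathcal R$ has at most four zeros, counted with multiplicity.

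One of these zeros is $\gamma=0$, where the slope is $\alpha^2/(1+\alpha)>0$. The function tends to $+\infty$ at $\bar\gamma$, so the number of positive zeros is even, and hence zero or two. For $\alpha<\alpha_*$ there are thus exactly two positive fixed points $\gamma_-<\gamma_+$. Both are simple, so $\Psi'(\gamma_+)<1$. It also follows that $\alpha(\gamma)$ is unimodal.

Gaussian integration by parts gives $\mathcal E'=-\mathbb E\,{\rm sech}^4Y\le-\mathcal E^2$. For $f=f_\gamma$ at a fixed point, direct substitution in (15) and (19) yields

$$\Lambda=\frac{-\mathcal E'-\kappa\mathcal E}{\alpha(1-\kappa\gamma)^2}=\Psi'(\gamma). \tag{30}$$

The second equality holds for all $\gamma$ and shows that $\Psi$ is increasing. Condition (19) therefore holds at $\gamma_+$. Moreover $\gamma_t\to\gamma_+$ if $\gamma_1>\gamma_-$, whereas $\gamma_t\to0$ if $\gamma_1<\gamma_-$ or $\alpha>\alpha_*$.

We turn to the Jacobian $\mathcal J$ at $m=v=\gamma=\gamma_+$, with $f_\gamma$ held fixed. By (15), the image $(m',v')$ of $(m,v)$ obeys $m'^2/v'\le\Psi(m^2/v)$, with equality at the fixed point. The gradients of the two sides agree there, so $(2,-1)$ is a left eigenvector with eigenvalue $\Psi'(\gamma)\in(0,1)$. The other eigenvalue $\nu$ belongs to the right eigenvector $(1,2)$. Define $\rho$ by $-\mathcal E'/\mathcal E=(1+\rho)/2$. Using $\mathbb E\,\xi\tanh Y\,{\rm sech}^2Y=\mathcal E+\mathcal E'$ and the fixed point equation, we find

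$$\nu=U+\mathbb E\,\xi f_\gamma''(Y)=-\Big(\frac1\alpha-\gamma\Big)\Big(\frac1{1+\alpha}-\rho\Big). \tag{31}$$

The first form gives $\nu<U=(1-\alpha\gamma)/(1+\alpha)<1$. We still need $\nu>-1$.

By (29), $\rho$ is the mean of $k^2$ under the weight ${\rm sech}(\pi k/2)e^{-\gamma k^2/2}$. Integration by parts, and Jensen's inequality for the concave function $\sqrt u\tanh\sqrt u$, give

$$1\le\gamma\rho+y\tanh y,\quad y=\tfrac\pi2\sqrt\rho,\qquad\text{and hence}\qquad\rho\ge\frac1{\gamma+5/2}. \tag{32}$$

There are three cases.

* **$\alpha\ge1/3$.** By (31) it suffices that $\rho+1/(3-\gamma)>3/4$. For $\gamma\ge1$, (32) makes this sum at least $11/14$. For $\gamma\le1$ we have $y\ge\pi/4$ and so $\tanh y\le0.84y$. Then $\rho\ge1/(\gamma+2.1)$, and the sum is at least $4/5.1$.

* **$1/4\le\alpha\le1/3$.** Test (28) at $u=1/\alpha-3/2\in[\frac32,\frac52]$. On this interval $-\mathcal E'/\mathcal E\ge3/5$, so $1/\mathcal E(u)>\frac{25}8+\frac{15}8(u-\frac32)$. The right-hand side of (28) is $1+\frac53u-u/(u+\frac52)$, which equals $25/8$ at $u=\frac32$ and has slope below $5/3$. Hence $\gamma_+>u$. Also $\gamma_+<4$, so $-\nu<\frac32(\frac45-\frac2{13})<1$.

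* **$\alpha\le1/4$.** Test (28) at $u=1/\alpha-1\ge3$. From (32), $1/\mathcal E(3)>\frac{25}8e^{39/44}>7$. Therefore $1/\mathcal E(u)>7e^{(u-3)/2}\ge2u+1$, which exceeds the right-hand side of (28). Hence $\gamma_+>u$, and $-\nu<1$.

The assumptions of Section 6 thus hold for every $\alpha<\alpha_*$. Combining (18) with (27), we obtain the phase diagram in the $(\alpha,m_0)$ plane.

*If $\alpha<\alpha_*$ and $m_0>\sqrt{\alpha\gamma_-}$, which includes $m_0=1$, the optimal network firmly converges to an attracting limit-cycle of period $p$. Its overlaps obey*

$$\sup_{t\ge1}\Big|\langle\xi^t,{\rm sgn}\,h(t)\rangle-{\rm erf}\sqrt{\gamma_t/2}\,\Big|\simeq0,\qquad\gamma_t\to\gamma_+>0, \tag{33}$$

*and no local dynamics attains a larger limiting overlap at any fixed position in the sequence. If $\alpha>\alpha_*$, or if $\alpha<\alpha_*$ and $m_0<\sqrt{\alpha\gamma_-}$, then $\gamma_t\to0$. Every local dynamics then loses the sequence, to any given accuracy, after a number of patterns independent of $N$.*

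Evaluating the trapezoidal sums for (29) by hand gives:

| $\gamma$ | 1.4 | 1.5 | 1.6 |
|---|---|---|---|
| $\mathcal E(\gamma)$ | 0.34171 | 0.31967 | 0.29924 |
| $\alpha(\gamma)$ | 0.33368 | 0.33395 | 0.33316 |

By unimodality the maximum lies between $1.4$ and $1.6$. Interpolation gives $\alpha_*\approx0.334$ at $\gamma\approx1.48$, where the overlap is about $0.78$. These interpolated values are not used in any proof.

## 8. Discussion

We have determined the storage capacity of the Hebbian sequence matrix over all local dynamics. It is about 24% larger than the value found for threshold neurons in [1], with no change in the synapses.

The origin of the gain can be read from (13). Although there is no retarded self-interaction, the response of the neurons passes part of the crosstalk noise on to the next step. The linear term in (14) reduces this inherited noise at some cost in signal. The best compromise removes a fraction $1/(1+\alpha)$ of the response of $\tanh h$. Inequality (17) shows that memory and additional updates bring no further gain.

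For the optimal neuron, the limit-cycle exists in the finite network and attracts the orbit of the cue for all times. By (30), the condition for microscopic stability coincides with the stability of the signal-to-noise recursion, which is why the result holds all the way up to $\alpha_*$. The time dependence of the transfer function serves only to make the transient optimal. By Section 6 it may be frozen after a sufficiently large fixed number of steps.

The long-time argument applies to any sufficiently smooth odd neuron with a stable fixed point obeying (19). It does not apply to the discontinuous threshold neuron. The upper bound concerns neurons which communicate through $J$ alone. It does not restrict other learning rules, or networks which can also send signals through $J^T$. A natural next step is to optimise the neurons jointly with a Hebbian rule that couples several time lags.
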